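\documentclass[a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Mat}{\operatorname{Mat}}

\begin{document}

\title[Elliptic Painlev\'e equation with non-commuting parameters]
{Elliptic Painlev\'e equation with non-commuting parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that inversion of a $2\times2$ block matrix, followed by an explicit linear map, is an isomonodromic recurrence over any associative algebra. For blocks of size two over a division ring it is a version of the elliptic Painlev\'e equation in which neither the unknowns nor the eight parameters commute. When seven parameters are scalar it reduces to a closed system for two unknowns. Its $q$-version contains Doliwa's non-commutative $q$-Painlev\'e VI equation, and arises as the $(2,-2)$ similarity reduction of the non-commutative lattice modified Korteweg--de~Vries system with no centrality condition. We also reduce the initial value problem to linear algebra.
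\end{abstract}
\maketitle

\section{Introduction}
The elliptic Painlev\'e equation can be written as the pair of conditions
\begin{align}\label{eq:eP1}
\frac{F_{n-1}(u)F_n(u)}{F_{n-1}(2t_n-u)F_n(2t_n-u)}&=\frac{U(u)}{U(2t_n-u)}&&\text{if } G_n(u)=0,\\
\label{eq:eP2}
\frac{G_n(u)G_{n+1}(u)}{G_n(-2t_n-u)G_{n+1}(-2t_n-u)}&=\frac{U(u)}{U(-2t_n-u)}&&\text{if } F_n(u)=0.
\end{align}
Here $t_n=t_0+n\eta$, $U(w)=\prod_{i=1}^8[w-v_i]$ and $v_1+\dots+v_8=2\eta$. The unknowns $f_n,g_n$ enter through
\[
F_n(w)=V_1(w+t_n)-f_nV_0(w+t_n),\qquad G_n(w)=V_1(w-t_n)-g_nV_0(w-t_n),
\]
with the theta functions $[z]$, $V_0$, $V_1$ specified below. The equation stands at the top of Sakai's classification \cite{Sakai,ORG}; for the above form see \cite{NTY,KNY}. It degenerates to the multiplicative equations with symmetry $E_8^{(1)}$, $E_7^{(1)}$, $E_6^{(1)}$, and then to the $q$-Painlev\'e VI equation ($q$-$\mathrm{P_{VI}}$) of \cite{JS}.

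Doliwa \cite{Dol-PVI} obtained the non-commutative $q$-$\mathrm{P_{VI}}$ equation
\begin{equation}\label{eq:Dol}
\begin{aligned}
\mathsf f_{n+1}&=\frac{\mathsf g_n+\mathsf t_nc_1^{-1}}{\mathsf g_n+c_2^{-1}}\;\mathsf f_n^{-1}\;\frac{\mathsf g_n+\mathsf t_nc_1}{\mathsf g_n+c_2},\qquad \mathsf t_{n+1}=\lambda\mathsf t_n,\\
\mathsf g_{n+1}&=\frac{\mathsf f_{n+1}+\mathsf t_n\sqrt\lambda\, c_3^{-1}}{\mathsf f_{n+1}+c_4^{-1}}\;\mathsf g_n^{-1}\;\frac{\mathsf f_{n+1}+\mathsf t_n\sqrt\lambda\, c_3}{\mathsf f_{n+1}+c_4},
\end{aligned}
\end{equation}
as a reduction of the lattice modified Korteweg--de~Vries (mKdV) system \cite{Dol-GD} subject to a centrality condition. Later Kawakami \cite{Kaw} derived a matrix $q$-$\mathrm{P_{VI}}$ from a linear $q$-difference system. Bobrova studied the symmetries and degenerations of such an equation over a division ring \cite{Bob1}, and extended it to a hierarchy on quantum tori \cite{Bob2}. Quantum versions, with a prescribed commutation rule, are known up to the multiplicative type $E_8^{(1)}$ \cite{Has,MY}. In these works the Painlev\'e parameters are central. An elliptic equation in explicit non-commuting coordinates is left open in \cite{Bob1}.

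In the present paper we reach the elliptic level and also remove the centrality of the parameters. Let $(e_1,e_2,e_3,e_4)=(1,\sigma_z,\sigma_y,\sigma_x)$ be the unit and the Pauli matrices. Our equation is
\begin{equation}\label{eq:main}
\Bigg(\sum_{j=1}^4\frac{S^j_{n+1}\otimes e_j}{\theta_j(-2t_n)}\Bigg)
\Bigg(\sum_{j=1}^4\frac{S^j_{n}\otimes e_j}{\theta_j(2t_n)}\Bigg)=1,
\end{equation}
with $S^j_n$ in an arbitrary associative algebra. It has a Lax pair (Theorem~\ref{th:Lax}). If the $S_n^j$ are $2\times2$ matrices over a division ring, eight parameters appear as constants of motion, and in the general solution any seven of them generate a free algebra (Theorem~\ref{th:free}). If seven are scalar, we get a closed system for two non-commuting unknowns, which for commuting unknowns is \eqref{eq:eP1}--\eqref{eq:eP2} (Theorem~\ref{th:ell}). The same construction covers the multiplicative and additive $E_8^{(1)}$ equations and $q$-$\mathrm{P_{VI}}$. In the last case the scalar reduction is \eqref{eq:Dol} (Theorem~\ref{th:qP}), while the equation with non-central parameters is still a reduction of the lattice mKdV system (Theorem~\ref{th:GD}).

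The closest earlier work is that of Rains \cite{Rains1,Rains2}, see also \cite{OR}. There linear difference systems with complex coefficients are treated as sheaves on non-commutative surfaces, and their isomonodromic deformations as twists by line bundles. The operators of Section~\ref{sec:rec} are his realization of a non-commutative quadric \cite{VdB}, and for complex matrices our step is such a twist. What we add is its closed form as a single inversion. This form needs no determinants or eigenvalues, and therefore makes sense for non-central parameters. Autonomous maps composed of an inversion and a linear map come from vertex models \cite{BMR}, and \eqref{eq:main} resembles the boundary crossing relation of \cite{GZ}. The $q$-version is a refactorization of the kind known from domino shuffling \cite{BGM,CD}. For the differential Painlev\'e VI equation, a description in the Pauli basis and its matrix extension are discussed in \cite{LOZ}.

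Section~\ref{sec:rec} introduces the recurrence, its linear problem and its parameters. Section~\ref{sec:central} treats scalar parameters, Section~\ref{sec:GD} the lattice reduction, and Section~\ref{sec:sol} the initial value problem. The statements on the range of the parameters are proved in the Appendix.

Throughout, $\cA$ is a unital associative algebra and $\DD$ a division ring, both over $\CC$. Generic complex data lie outside countably many hypersurfaces. For a column $u=(u_0,u_1)^T$ we put $u^\perp=(-u_1,u_0)$. We write $\theta_j(z)=\theta_j(z|\tau)$ for the Jacobi theta functions. The symbol $[z]$ stands for $\theta_1(z)$, $\sin z$ or $z$, and correspondingly $V(z)$ stands for
\[
\big(\theta_2(2z|2\tau),\theta_3(2z|2\tau)\big)^T,\qquad (1,\sin^2z)^T,\qquad (1,z^2)^T.
\]
In each case $V$ is even and $V(a)^\perp V(z)=[z+a][z-a]$.

\section{The inversion recurrence and its parameters}\label{sec:rec}
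Attach to every site $(i,j)\in\ZZ^2$ two columns of operators acting on meromorphic functions of $z$. The column $x$ belongs to the edge going to $(i+1,j)$, and $y$ to the edge going to $(i,j+1)$. Operators are multiplied along lattice paths, with the first step on the right. We consider two cases.

\smallskip
(E) $\Gamma\psi(z)=\psi(z+\eta)$, where $\eta\ne0$ and $[4t_0+2k\eta]\neq0$ for all $k\in\ZZ$, and
\[
x=V(z),\qquad y=\frac{V(z+c)\Gamma-V(z-c)\Gamma^{-1}}{[2z]},\qquad c=(j-i+2)\eta-2t_0,
\]
the factor $1/[2z]$ standing on the left.

(Q) $\Gamma\psi(z)=\psi(qz)$, where $q\ne0$ is not a root of unity, and $x=(1,z)^T$, $y=(1,\Gamma)^T$.

\smallskip
The classical product formulas for theta functions of modulus $2\tau$ give
\begin{equation}\label{eq:Watson}
V(w-t)^\perp e_j\,V(w+t)=\epsilon_j\,\theta_j(2w)\,\theta_j(2t),\qquad \epsilon=(1,-1,\mathrm i,-1).
\end{equation}
Hence for $[4t]\ne0$ the four products $V_\alpha(w-t)V_\beta(w+t)$ form a basis of a space $\Theta$ independent of $t$. This is also true for $[z]=\sin z$ and $[z]=z$, where $\Theta$ is spanned by $1,\sin2w,\cos2w,\cos^22w$ and by $1,w,w^2,w^4$ respectively.

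\begin{Prop}\label{prop:quadric}
At every initial site:
\begin{enumerate}
\item $x^\perp x=y^\perp y=0$, that is, $x_0x_1=x_1x_0$ and $y_0y_1=y_1y_0$;
\item the products $x_\beta y_\alpha$ and the products $y_\alpha x_\beta$ are bases of the same space;
\item for fixed $r,s$ the monomials $x_0^{r-k}x_1^ky_0^{s-l}y_1^l$ are linearly independent.
\end{enumerate}
\end{Prop}
\begin{proof}
Case (Q) is clear. In case (E) the left factor of $y^\perp y$ has $c+\eta$ in place of $c$. The coefficients of $\Gamma^{\pm2}$ vanish because $u^\perp u=0$, and that of $\Gamma^0$ is $-([-2c]+[2c])/[2z]=0$.

The products in (2) have the form $[2z]^{-1}(\vartheta(z)\Gamma-\vartheta(-z)\Gamma^{-1})$ with $\vartheta=V_\alpha(w-t)V_\beta(w+t)$ and $w=z+c/2$. Here $t=-c/2$ for $x_\beta y_\alpha$, and $t=\eta-c/2$ for $y_\alpha x_\beta$. In both cases $\vartheta$ runs through a basis of $\Theta$.

Over the field of meromorphic functions $y_0,y_1$ span the same space as $\Gamma^{\pm1}$. So the $s+1$ monomials in $y$ span the same space as $s+1$ different powers of $\Gamma$, and are independent over that field. This gives (3).
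\end{proof}

Put $p_n=(n,-n)$. By (2) there is an invertible linear map $R_n$ of $\Mat_2(\CC)$ with $y^\perp R_n(S)x=x^\perp Sy$ at the site $p_{n+1}$. We extend it to $\Mat_2(\cA)$, number rows and columns by $0,1$, and study the recurrence
\begin{equation}\label{eq:rec}
T_{n+1}=R_n(T_n^{-1}),\qquad T_n\in\mathrm{GL}_2(\cA).
\end{equation}
In cases (E) and (Q) respectively, $R_n$ is given by
\begin{gather}\label{eq:RE}
V(w-t_{n+1})^\perp R_n(S)\,V(w+t_{n+1})=V(w+t_n)^\perp S\,V(w-t_n),\\
\label{eq:RQ}
R_n(S)=\begin{pmatrix}-S_{11}&q^{-1}S_{01}\\ S_{10}&-S_{00}\end{pmatrix}.
\end{gather}
For $[z]=\theta_1(z)$ formula \eqref{eq:Watson} gives $R_n(e_j)=e_j\,\theta_j(-2t_n)/\theta_j(2t_{n+1})$. Thus \eqref{eq:rec} is equation \eqref{eq:main}, with $T_n$ equal to its second factor.

The associated linear problem is $y\psi_{n+1}=T_nx\psi_n$, where $\psi_n$ is placed at $p_n$. Define
\[
B_n(w)=V(w-t_n)^\perp T_nV(w+t_n)\ \text{ in case (E)},\qquad
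\binom{A_n(z)}{C_n(z)}=T_n\binom1z\ \text{ in case (Q)}.
\]
Then the linear problem reads, respectively,
\begin{gather*}
\psi_{n+1}(z\pm\eta)=-[4t_n]^{-1}B_n(\mp z-t_n)\,\psi_n(z),\\
\psi_{n+1}(z)=A_n(z)\psi_n(z),\qquad \psi_{n+1}(qz)=C_n(z)\psi_n(z).
\end{gather*}
Elimination of $\psi_{n+1}$ gives the spectral equation
\[
B_n(z-t_{n-1})\psi_n(z+\eta)=B_n(-z-t_{n-1})\psi_n(z-\eta),\quad\text{or}\quad A_n(qz)\psi_n(qz)=C_n(z)\psi_n(z).
\]
The function $\psi_{n+1}$ satisfies the next spectral equation identically in $\psi_n$ when
\begin{gather}\label{eq:compE}
B_{n+1}(z-t_n)B_n(-z-t_n)=B_{n+1}(-z-t_n)B_n(z-t_n),\\
\label{eq:compQ}
C_{n+1}(z)A_n(z)=A_{n+1}(qz)C_n(z).
\end{gather}

\begin{Th}\label{th:Lax}
Let $T_n$ be invertible. The compatibility condition \eqref{eq:compE}, or \eqref{eq:compQ}, holds if and only if $T_{n+1}=K_nR_n(T_n^{-1})$ for some $K_n\in\cA$.
\end{Th}
\begin{proof}
Write $T_{n+1}=R_n(S)$. In case (E) we have
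\[
B_{n+1}(\pm z-t_n)=x^\perp S\,V(z\mp2t_n),\qquad B_n(\mp z-t_n)=V(z\pm2t_n)^\perp T_nx.
\]
Since $uv^\perp-vu^\perp=(v^\perp u)1$ for complex columns, the two sides of \eqref{eq:compE} differ by $-[2z][4t_n]\,x^\perp ST_nx$. In case (Q) we have $(C_{n+1}(z),-A_{n+1}(qz))=x^\perp S$, so the two sides of \eqref{eq:compQ} differ by $x^\perp ST_nx$. The functions $x_0^2,x_0x_1,x_1^2$ are linearly independent. Hence $x^\perp ST_nx=0$ exactly when $ST_n=\operatorname{diag}(K_n,K_n)$.
\end{proof}

The gauge transformation $T_n\mapsto k_{n+1}T_nk_n^{-1}$, $k_n\in\cA^\times$, changes $K_n$ into $k_{n+2}K_nk_n^{-1}$. Invertible factors $K_n$ can therefore be removed, and we also call the gauge transforms of a solution of \eqref{eq:rec} solutions. For $\cA=\Mat_m(\DD)$ the factor $K_n$ is invertible whenever $T_{n+1}$ is.

The parameters are points of a curve $\cC$, which at each time $n$ is embedded in $\PP^1\times\PP^1$ as a curve of bidegree $(2,2)$ with coordinates $(X_n,Y_n)$. In case (E) it is parametrized by $X_n=V(w+t_n)$, $Y_n=V(w-t_n)$. In case (Q) it is the quadrangle whose points have at time $n$ the affine coordinates
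\begin{equation}\label{eq:sides}
(a,0),\qquad(q^na,\infty),\qquad(0,b),\qquad(\infty,q^nb).
\end{equation}
In both cases the bilinear forms in $X_n,Y_n$ make up the space $\Theta=H^0(\cC,\cL)$, where $\cL$ is a line bundle of degree four independent of $n$. Put $B_n=Y_n^\perp T_nX_n\in\cA\otimes\Theta$. By \eqref{eq:RE} and \eqref{eq:RQ} the recurrence says that
\begin{equation}\label{eq:B}
B_{n+1}=X_n^\perp T_n^{-1}Y_n ,
\end{equation}
up to a scalar factor depending on the choice of homogeneous coordinates.

Let $\cA=\Mat_m(\DD)$, and expand $B_n=\sum_jB_n^j\vartheta_j$ in a basis of $\Theta$. Let $P$ be a point of $\cC$ with coordinates in a commutative subfield of $\DD$ containing $\CC$. We call $P$ a \emph{parameter} of $T_n$ if
\begin{equation}\label{eq:par}
\sum_jB_n^j\,\phi_n\,\vartheta_j(P)=0\qquad\text{for some } 0\ne\phi_n\in\DD^m.
\end{equation}
Different parameters may lie in different subfields. For $\DD=\CC$ the parameters are the zeros of $\det B_n$.

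\begin{Prop}\label{prop:cons}
The parameters of a solution do not depend on $n$.
\end{Prop}
\begin{proof}
Write $\phi u$ for the block column $(\phi u_0,\phi u_1)^T$. The coordinates of $P$ commute with each other, so \eqref{eq:par} holds if and only if
\begin{equation}\label{eq:point}
T_n\big(\phi_nX_n(P)\big)=\phi_{n+1}Y_n(P)
\end{equation}
for some $\phi_{n+1}\neq0$. By \eqref{eq:B}, for a given $\phi_{n+1}$ the existence of such a $\phi_n$ is condition \eqref{eq:par} at time $n+1$.
\end{proof}

The next statement is proved in the Appendix. Recall that the ring of formal power series in non-commuting variables embeds in a division ring \cite{Cohn}.

\begin{Th}\label{th:free}
\textup{(1)} For $\cA=\Mat_m(\CC)$ and generic $T_0$, the $4m$ parameters form a generic divisor of the linear system $|\cL^m|$.

\textup{(2)} Let $\DD\supset\CC\langle\!\langle s_1,\dots,s_{16}\rangle\!\rangle$ and $\cA=\Mat_2(\DD)$. Let $T_0$ be the sum of a generic complex $4\times4$ matrix and the matrix with entries $s_k$. Then the solution exists for all $n\in\ZZ$, and it has eight parameters such that the local coordinates of any seven of them generate a free algebra of rank seven.
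\end{Th}

In particular no two of these eight parameters commute. If $\DD$ is replaced by $N\times N$ matrices, then $m=2N$, and grouping the $8N$ zeros gives eight parameters whose coordinates are diagonal matrices. By (1) their spectra obey just one relation.

\section{Reduction to scalar parameters}\label{sec:central}
In this section $\cA=\Mat_2(\DD)$, and the solution has seven complex parameters $P_*,P_1,\dots,P_6$ in general position. We call the solution generic if the normalizations and inversions made below are possible. Proposition~\ref{prop:conv} shows that such solutions yield the general solutions of the reduced equations. For fixed $n$ put
\[
\xi=X_n(P_*)^\perp X_n,\qquad \upsilon=Y_{n-1}(P_*)^\perp Y_{n-1}.
\]

\begin{Lem}\label{lem:fg}
A generic solution determines $f_n,g_n\in\DD$ such that $F_n=(-f_n,1)X_n$ and $G_n=(-g_n,1)Y_n$ satisfy, at each of the points $P_1,\dots,P_6$,
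\begin{align}\label{eq:I1}
\upsilon\,Y_{n,0}\,F_{n-1}G_n^{-1}F_n&=\upsilon\,\Pi(X_{n-1},X_n)+\xi\,\Omega(X_{n-1},Y_{n-1}),\\
\label{eq:I2}
\xi\,X_{n-1,0}\,G_nF_{n-1}^{-1}G_{n-1}&=\xi\,\Pi'(Y_n,Y_{n-1})+\upsilon\,\Omega'(Y_n,X_n).
\end{align}
Here $\Pi,\Omega,\Pi',\Omega'$ are bilinear forms with coefficients in $\DD$ which depend on $n$ but not on the point.
\end{Lem}
\begin{proof}
Choose the gauge so that the vectors $\phi_n$ belonging to $P_*$ have zero first component. Let $T_n^{ab}\in\Mat_2(\DD)$, $a,b=1,2$, consist of the $(a,b)$ entries of the four blocks of $T_n$. By \eqref{eq:point} we have $T_n^{12}X_n(P_*)=0$ and $(T_n^{-1})^{12}Y_n(P_*)=0$. We may therefore define $f_n,g_n$ and $\alpha_n,\beta_n\in\DD^\times$ by
\[
T_n^{12}=-\alpha_n\binom1{g_n}X_n(P_*)^\perp,\qquad (T_n^{-1})^{12}=-\beta_n\binom1{f_n}Y_n(P_*)^\perp .
\]
The left annihilators of these two matrices are spanned by $\mathbf g_n=(-g_n,1)\alpha_n^{-1}$ and $\mathbf f_n=(-f_n,1)\beta_n^{-1}$. Multiplying the $12$ and $11$ parts of $T_nT_n^{-1}=1$ by $\mathbf g_n$ gives
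\[
\mathbf g_nT_n^{11}=\rho_n\mathbf f_n,\qquad \rho_n\mathbf f_n(T_n^{-1})^{11}=\mathbf g_n,\qquad\rho_n\in\DD^\times.
\]
The further gauge $k_n=\operatorname{diag}(1,\nu_n)$ replaces $\mathbf g_n,\mathbf f_n,\rho_n$ by $\nu_n\mathbf g_n$, $\nu_{n+1}\mathbf f_n$, $\nu_n\rho_n\nu_{n+1}^{-1}$. We use it to make all $\rho_n=1$.

Let $(1,-\chi)^T$ be the vector of $P_i$ at time $n$. By \eqref{eq:point} it is annihilated at $P_i$ by both $Y_n^\perp T_nX_n$ and $X_{n-1}^\perp T_{n-1}^{-1}Y_{n-1}$. Take the first components of these two relations and multiply them by $\alpha_n^{-1}$ and $\beta_{n-1}^{-1}$. With $Y_n^\perp=Y_{n,0}(-g_n,1)-G_n(1,0)$ and the analogous formula for $X_{n-1}^\perp$ we obtain
\[
Y_{n,0}F_n\beta_n^{-1}-G_n\Lambda=\xi\,G_n\chi,\qquad
X_{n-1,0}G_{n-1}\alpha_{n-1}^{-1}-F_{n-1}\Lambda'=\upsilon\,F_{n-1}\chi,
\]
where $\Lambda=(1,0)\alpha_n^{-1}T_n^{11}X_n$ and $\Lambda'=(1,0)\beta_{n-1}^{-1}(T_{n-1}^{-1})^{11}Y_{n-1}$. Elimination of $\chi$ gives
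\[
\upsilon\big(Y_{n,0}G_n^{-1}F_n\beta_n^{-1}-\Lambda\big)=\xi\big(X_{n-1,0}F_{n-1}^{-1}G_{n-1}\alpha_{n-1}^{-1}-\Lambda'\big).
\]
Multiplying by $F_{n-1}$ on the left and by $\beta_n$ on the right yields \eqref{eq:I1}. Multiplying instead by $G_n$ and $\alpha_{n-1}$ yields \eqref{eq:I2}.
\end{proof}

In case (E) let $P_i$ be the point $w=v_i$ and $P_*$ the point $w_*=v_7-2\eta$. Define $v_8$ by $v_1+\dots+v_8=2\eta$, and put
\[
\omega_i(t)=V_0(v_i-t)\,\frac{[v_i+v_7-2t]\,[v_i+v_8-2t]}{\prod_{j\le6,\,j\ne i}[v_i-v_j]},\qquad i=1,\dots,6.
\]

\begin{Th}\label{th:ell}
The variables $f_n,g_n$ satisfy the closed system
\begin{align}\label{eq:nc1}
\sum_{i=1}^6\omega_i(t_n)\,F_{n-1}(v_i)\,G_n(v_i)^{-1}F_n(v_i)&=0,\\
\label{eq:nc2}
\sum_{i=1}^6\omega_i(-t_n)\,G_{n+1}(v_i)\,F_n(v_i)^{-1}G_n(v_i)&=0,
\end{align}
whose equations are linear in $f_n$ and in $g_{n+1}$ respectively. For generic commuting unknowns it is equivalent to \eqref{eq:eP1}--\eqref{eq:eP2}.
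\end{Th}
\begin{proof}
Say that a function has type $(r,\sigma)$ if it is a $\DD$-linear combination of products $\prod_{j=1}^r[w-u_j]$ with $\sum u_j=\sigma$. Linear forms in $V(w-t)$ have type $(2,2t)$, and types add under multiplication. For $H$ of type $(r,w_1+\dots+w_r)$ we have the classical identity
\begin{equation}\label{eq:res}
\sum_{i=1}^r\frac{H(w_i)}{\prod_{j\ne i}[w_i-w_j]}=0.
\end{equation}
It is the residue theorem for the elliptic function $H(w)/\prod[w-w_j]$, and it passes to the trigonometric and rational limits.

We have $\xi=[w-w_*][w+v_7+2t_{n-1}]$ and $\upsilon=[w-w_*][w+v_7-2t_n]$. Multiply \eqref{eq:I1} by $[w+v_8-2t_n]/[w-w_*]$. Both terms on the right then have type $(6,v_1+\dots+v_6)$, and \eqref{eq:res} gives \eqref{eq:nc1}. In the same way \eqref{eq:I2}, multiplied by $[w+v_8+2t_{n-1}]/[w-w_*]$, gives \eqref{eq:nc2} at time $n-1$.

For commuting unknowns $G_n$ is proportional to $[w-u][w-u']$ with $u+u'=2t_n$. Apply \eqref{eq:res} with the nodes $v_1,\dots,v_6,u,u'$ to
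\[
H=V_0(w-t_n)[w+v_7-2t_n][w+v_8-2t_n]F_{n-1}F_n .
\]
It shows that the sum in \eqref{eq:nc1} is a non-zero multiple of the difference of the values of $sF_{n-1}F_n/U$ at $u$ and $u'$, where
\[
s(w)=V_0(w-t_n)\prod_{j=7,8}[w-v_j][w+v_j-2t_n].
\]
Since $s(u)=s(u')$, we get \eqref{eq:eP1}. Equation \eqref{eq:eP2} follows in the same way, with $-t_n$ in place of $t_n$.
\end{proof}

In case (Q) take $P_*=(\infty,q^nb_3)$, and for $P_1,\dots,P_6$ the points
\[
(a_1,0),\quad(a_2,0),\quad(q^na_3,\infty),\quad(q^na_4,\infty),\quad(0,b_1),\quad(0,b_2).
\]
Define $b_4$ by $a_1a_2b_3b_4=a_3a_4b_1b_2$.

\begin{Th}\label{th:qP}
The variables $f_n,g_n$ satisfy
\begin{align}\label{eq:q1}
f_{n-1}\,\frac{(g_n-q^{n-1}b_3)(g_n-q^nb_4)}{g_n(g_n-b_1)(g_n-b_2)}\,f_n&=\frac{q^{2n-1}a_3a_4}{g_n},\\
\label{eq:q2}
g_{n+1}\,\frac1{f_n(f_n-a_1)(f_n-a_2)}\,g_n&=\frac{q^{2n}b_3b_4}{f_n(f_n-q^na_3)(f_n-q^na_4)}.
\end{align}
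Up to rescaling, and simultaneous conjugation of consecutive unknowns, this is Doliwa's equation \eqref{eq:Dol}.
\end{Th}
\begin{proof}
In this proof $(x,y)$ and $(x',y')$ are the affine coordinates \eqref{eq:sides} at times $n$ and $n-1$. Put $f=f_{n-1}$, $g=g_n$ and $b=q^{n-1}b_3$. Then $\xi=-1$ at all six points, and $\upsilon=y'-b$ for finite $y'$. If a quadratic polynomial over $\DD$ has two different complex roots, its constant term is their product times its leading coefficient.

Divide \eqref{eq:I1} by $\upsilon$. Let $E$ be the coefficient of $xx'$ in $\Pi$, and let $r(y)=\Pi(0,0)-\Omega(0,y)/(y-b)$. The points on the sides $y=0$, $y=\infty$ and $x=0$ give, respectively,
\begin{equation}\label{eq:three}
\begin{gathered}
r(0)+fg^{-1}f_n=a_1a_2(E+g^{-1}),\qquad r(\infty)=q^{2n-1}a_3a_4E,\\
r(b_i)=f(b_i-g)^{-1}f_n,\qquad i=1,2.
\end{gathered}
\end{equation}
The function $r$ is a combination of $1$ and $(y-b)^{-1}$, so the last two conditions force
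\[
r(y)=f\,\frac1{y-g}\Big(1-\kappa\,\frac{(y-b_1)(y-b_2)}{y-b}\Big)f_n,\qquad\kappa=\frac{g-b}{(g-b_1)(g-b_2)} .
\]
Hence $r(\infty)=-f\kappa f_n$ and $r(0)+fg^{-1}f_n=-b_1b_2b^{-1}f\kappa g^{-1}f_n$. Elimination of $E$ from \eqref{eq:three} gives \eqref{eq:q1}.

Now divide \eqref{eq:I2} by $\xi$. Let $\pi_0$ and $\pi_2$ be the constant and the leading coefficient of $\Pi'(y,y)$, and put $a_i'=q^{n-1}a_i$. The same three sides give, with some $D,D'\in\DD$,
\begin{gather*}
g(a_i-f)^{-1}g_{n-1}=\pi_0+Da_i\quad(i=1,2),\qquad (a'_i-f)^{-1}=\pi_2+D'a'_i\quad(i=3,4),\\
\pi_0+gf^{-1}g_{n-1}=b_1b_2(\pi_2+f^{-1}).
\end{gather*}
By linear interpolation the first line implies
\[
\pi_0+gf^{-1}g_{n-1}=g\,\frac{a_1a_2}{f(f-a_1)(f-a_2)}\,g_{n-1},\qquad
\pi_2+f^{-1}=\frac{a_3'a_4'}{f(f-a_3')(f-a_4')}.
\]
The second line is then \eqref{eq:q2} at time $n-1$.

Finally put $f_n=-q^n\sqrt{a_3a_4}\,\mathsf f_{n+1}$, $g_n=-q^{n-1/2}\sqrt{b_3b_4}\,\mathsf g_n$, $\lambda=q^{-1}$ and, with matching square roots,
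\[
\mathsf t_n^2=q^{1-2n}\frac{b_1b_2}{b_3b_4},\qquad c_1^2=\frac{b_1}{b_2},\qquad c_2^2=\frac{b_3}{qb_4},\qquad c_3^2=\frac{a_1}{a_2},\qquad c_4^2=\frac{a_3}{a_4}.
\]
Denote the sequence $\dots,\mathsf f_n,\mathsf g_n,\mathsf f_{n+1},\dots$ by $(z_k)$. Both \eqref{eq:q1}--\eqref{eq:q2} and \eqref{eq:Dol} then have the form $z_{k+1}=M_k(z_k)z_{k-1}^{-1}N_k(z_k)$, with the same products $M_kN_k$ of scalar rational functions. Conjugating all $z_j$ on one side of $z_k$ by a rational function of $z_k$ moves a factor between $M_k$ and $N_k$ and preserves the other equations. Doing this successively, away from $k=0$, turns one system into the other.
\end{proof}

\section{Similarity reduction without the centrality condition}\label{sec:GD}
We pass to the opposite ring, so that coefficients stand on the left. The lattice modified Gel'fand--Dikii system of period $L$ \cite{Dol-GD,Dol-PVI} on $\ZZ^2$ is then
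\begin{equation}\label{eq:GD}
u_{i,k(j)}=(u_{i,k+1}-u_{j,k+1})\,u_{i,k}\,(u_{i,k}-u_{j,k})^{-1},\qquad u_{i,k+L}=u_{i,k}.
\end{equation}
Here $\{i,j\}=\{1,2\}$, and the subscript $(j)$ is the unit shift of $n_j$. The mKdV system is the case $L=2$. Equations \eqref{eq:GD} are equivalent to $\mathsf L_{1(2)}\mathsf L_2=\mathsf L_{2(1)}\mathsf L_1$ for
\[
\mathsf L_i(z)=\sum_{k<L}E_{k,k+1}+zE_{L,1}-\operatorname{diag}(u_{i,1},\dots,u_{i,L}).
\]
The first equation in \eqref{eq:GD} is invariant under $u_{i,k}\mapsto h_{s+1}u_{i,k}h_s^{-1}$, where $s=k+n_1+n_2$ and $h_s\in\DD^\times$. This substitution changes the non-isospectral factor $\mu_s$ of \cite{Dol-PVI} into $h_{s+L}\mu_sh_s^{-1}$, so nothing was lost by taking $\mu_s=1$.

Fix a sequence with $h_{s+L}=q^{-1}h_s$ and impose the $(L,-L)$ similarity condition
\begin{equation}\label{eq:sim}
u_{i,k}(n_1,n_2+L)=h_{s+1}\,u_{i,k}(n_1+L,n_2)\,h_s^{-1},\qquad s=k+n_1+n_2.
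\end{equation}
Nothing except $q$ is assumed central. Put $H_\sigma=\operatorname{diag}(h_{\sigma+1},\dots,h_{\sigma+L})$. Let $A_n(z)$ and $H_{nL}C_n(z)$ be the ordered products of the matrices $\mathsf L_i$ along the segments from $(nL,0)$ to $(nL+L,0)$ and to $(nL,L)$ respectively. A product of $L$ such matrices has degree one in $z$. So $A_n,C_n$ define a matrix $T_n$ over $\cA=\Mat_L(\DD)$, as in Section~\ref{sec:rec}.

\begin{Th}\label{th:GD}
For a solution of \eqref{eq:GD} and \eqref{eq:sim} the matrices $T_n$, if invertible, solve the recurrence of case \textup{(Q)}. Conversely, for $L=2$ every generic solution of the recurrence with a parameter on each side of the quadrangle arises in this way, up to gauge. This includes the solution of Theorem~\ref{th:free}\textup{(2)} with eight non-commuting parameters.
\end{Th}
\begin{proof}
Condition \eqref{eq:sim} says that
\[
\mathsf L_i(n_1,n_2+L;z)=H_{\sigma+1}\,\mathsf L_i(n_1+L,n_2;qz)\,H_\sigma^{-1},\qquad\sigma=n_1+n_2.
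\]
So the product from $(nL,L)$ to $(nL+L,L)$ equals $H_{nL+L}A_{n+1}(qz)H_{nL}^{-1}$. Equality of the products along the two ways round the square with corners $(nL,0)$ and $(nL+L,L)$ is then \eqref{eq:compQ}, and Theorem~\ref{th:Lax} applies.

For the converse write $T=T_0$. Let $\phi,\phi'$ be the vectors of the parameters on the sides $(0,b)$ and $(\infty,b)$. Use $\phi,\phi'$ as a basis in the source of the blocks of $T$, and $T_{00}\phi,T_{01}\phi'$ as a basis in their target. Then $T_{00},T_{10}$ are upper triangular and $T_{01},T_{11}$ are lower triangular. A diagonal gauge makes $T_{01}$ unipotent, and we define $H_0^{-1}$ as the diagonal part of $T_{11}$. Both $A_0$ and $H_0C_0$ now have the form
\[
\begin{pmatrix}z+r_1&d_1\\ d_2z&z+r_2\end{pmatrix}.
\]
For each of them, the parameter on one of the two remaining sides supplies $\zeta\in\DD$ and a vector $(1,u_1)^T$ with $\zeta+r_1+d_1u_1=0$ and $(d_2+u_1)\zeta+r_2u_1=0$. Hence the matrix factors as
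\[
\begin{pmatrix}d_1+u_2&1\\ z&d_2+u_1\end{pmatrix}\begin{pmatrix}-u_1&1\\ z&-u_2\end{pmatrix},\qquad u_2=\zeta u_1^{-1}.
\]
This defines $u_{i,k}$ on the path from $(0,2)$ through $(0,0)$ to $(2,0)$. Condition \eqref{eq:sim} extends these data to an infinite staircase, from which \eqref{eq:GD} is generically solved in both directions. By uniqueness the solution satisfies \eqref{eq:sim} everywhere, and it has the given $T_0$.

All quantities inverted here are non-zero for generic complex $T_0$. They are therefore invertible for the power series of Theorem~\ref{th:free}(2).
\end{proof}

The parameter $\zeta=u_2u_1$ in this proof is one of the products $\mathcal U_i$ which are required to be central in \cite{Dol-PVI}. The evolution of that paper solves the elementary quadrilateral across its other diagonal, and uses centrality to do so; compare \cite{DN}.

\section{The initial value problem}\label{sec:sol}
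We return to an arbitrary algebra $\cA$ and to both cases (E) and (Q). Let $\cS(p,p')$ be the free $\cA$-module of operators spanned by the products along paths from $p$ to $p'$. It is zero if there is no such path. By Proposition~\ref{prop:quadric} it has a basis of monomials with all $x$ on the left, and also one with all $y$ on the left.

Put $L_k=y^\perp T_kx$, taken at $p_k$. For $n\ge0$ consider the linear system
\begin{equation}\label{eq:lin}
y_1\Phi_k-y_0\Phi_{k+1}=\Psi_kL_0,\qquad 0\le k<n,
\end{equation}
for $\Phi_0,\dots,\Phi_n\in\cS((0,0),(n,0))$ and $\Psi_k\in\cS((1,1),(n,1))$. It consists of $2n(n+1)$ equations over $\cA$ in $2n(n+1)+1$ unknowns, with coefficients of degree at most one in $T_0$. Define scalar linear forms $\ell_{\beta k}$ in $x$ by the reordering $y_0^nx_\beta=\sum_k\ell_{\beta k}\,y_0^{n-k}y_1^k$ at $p_n$.

\begin{Th}\label{th:sol}
If $(T_k)$ solves \eqref{eq:rec}, the solutions of \eqref{eq:lin} form a free left $\cA$-module of rank one. For any choice of free generators $\Phi^{(n)}$ the equations
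\begin{equation}\label{eq:Tn}
\Phi^{(n+1)}_\alpha=\sum_{\beta,k}(\tilde T_n)_{\alpha\beta}\,\ell_{\beta k}\,\Phi^{(n)}_k,\qquad\alpha=0,1,
\end{equation}
have a unique solution $(\tilde T_n)$, and it is gauge equivalent to $(T_n)$.
\end{Th}
\begin{proof}
Let $M_k(p)$ be the cokernel of right multiplication by $L_k$, viewed as a map $\cS(p_k+(1,1),p)\to\cS(p_k,p)$. Suppose that $p$ can be reached from $s=(k+1,-k)$, and consider rows $W\in\cS(s,p)^2$. The monomial bases show that the maps $W\mapsto Wx$ and $W\mapsto Wy$ are onto $\cS(p_k,p)$ and $\cS(p_{k+1},p)$. Their kernels are the left multiples $\cS x^\perp$ and $\cS y^\perp$, with uniquely determined multipliers.

Since $L_{k+1}=x^\perp T_k^{-1}y$, both $M_k(p)$ and $M_{k+1}(p)$ are the quotient of $\cS(s,p)^2$ by $\cS y^\perp+\cS x^\perp T_k^{-1}$. The resulting isomorphism $Wy\mapsto WT_kx$ commutes with left multiplication by operators. Likewise the kernels of right multiplication by $L_k$ and by $L_{k+1}$ are both isomorphic to $\cS y^\perp\cap\cS x^\perp T_k^{-1}$. By composition we obtain isomorphisms $\iota_n\colon M_n(p)\to M_0(p)$ for all $p$ which can be reached from $(n,0)$.

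For $p=(n,0)$ and $p=(n,1)$ multiplication by $L_n$ has zero source. So $M_n(p)$ consists of the forms in $y$ of degree $n$ and $n+1$ respectively. Also multiplication by $L_0$ is injective, so the $\Psi_k$ are determined by the $\Phi_k$. Moreover $M_0(n,0)=\cS((0,0),(n,0))$. Thus $\iota_n^{-1}$ turns \eqref{eq:lin} into the system $y_1\varphi_k=y_0\varphi_{k+1}$ for forms of degree $n$ in $y$. Its solutions are $\varphi_k=a\,y_0^{n-k}y_1^k$ with $a\in\cA$. Hence $\Phi_k^{(n)}=\iota_n(y_0^{n-k}y_1^k)$ is a free generator.

By construction $\iota_{n+1}(y_0^ny_\alpha)=\sum_\beta(T_n)_{\alpha\beta}\,\iota_n(y_0^nx_\beta)$, which is \eqref{eq:Tn} with $\tilde T_n=T_n$. The two elements on the left are independent over $\cA$ and $T_n$ is invertible. So the two elements $\iota_n(y_0^nx_\beta)$ are independent, and the solution is unique. A change of generators is a gauge transformation.
\end{proof}

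For $\cA=\Mat_m(\CC)$ only $mn^2$ rows of the complex matrix of \eqref{eq:lin} involve $T_0$. By Cramer's rule $\Phi^{(n)}$ can be chosen polynomial in $T_0$ of degree at most $mn^2$. Solving \eqref{eq:Tn} by means of a non-zero minor of size $2m$ then gives $\tilde T_n$ of degree at most $2m^2(n+1)^2$. So the recurrence modulo gauge has zero algebraic entropy for every matrix size.

\section{Concluding remarks}
One rational recurrence gives the three discrete Painlev\'e equations of type $E_8^{(1)}$ and $q$-$\mathrm{P_{VI}}$, with non-commuting unknowns and non-commuting parameters. Centrality of seven parameters is not needed for integrability; it reduces the number of unknowns to two.

We have treated only the standard direction of evolution, and in case (E) the time $t_n$ remains scalar. We do not claim that the whole affine Weyl group acts when the parameters are not central. It would be of interest to find which part of it does.

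\appendix
\section{The range of the parameters}
The curve $\cC$ is reduced and connected, has trivial dualizing sheaf, and $\dim H^0(\cC,\cL^m)=4m$. Take residues with respect to a generator of the dualizing sheaf. If a function has only simple poles, at smooth points, then its residues sum to zero and determine it up to a constant. In particular a function with at most one such pole is constant.

A generic element of $\Theta$ has four simple zeros. In the embedding $\cC\subset\PP^3$ given by $\Theta$ they lie on a smooth conic, so no three of them are collinear.

\begin{proof}[Proof of Theorem~\ref{th:free}]
(1) The map $T_0\mapsto B_0$ is a linear isomorphism onto $\Mat_m(\Theta)$. It suffices to find one point where $\det\colon\Mat_m(\Theta)\to H^0(\cC,\cL^m)$ is a submersion.

Take $B$ upper bidiagonal with generic diagonal entries $d_i$, whose zero sets $Z_i$ are disjoint. Let the superdiagonal entry $d_i'$ vanish at exactly two points of $Z_i$. The image of $\delta B\mapsto\operatorname{tr}(B^{-1}\delta B)$ contains $\Theta/d_i$. This gives the constants and all systems of residues on $Z_i$ with zero sum. The image also contains $\vartheta d_i'/(d_id_{i+1})$ for $\vartheta\in\Theta$, and for a suitable $\vartheta$ this function has exactly one pole in $Z_i$. So the image has dimension at least $1+3m+(m-1)=4m$.

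(2) The constant terms of the $T_n$ form a generic complex solution, so all $T_n$ are invertible. Let $B$ be the constant term of $B_0$. By (1), $\det B$ has eight simple zeros. A section of $\cL^2$ with simple zeros is determined up to a factor by any seven of them. Therefore any seven of the zeros have independent differentials as functions of the generic matrix $B$.

Choose a local coordinate $\zeta_i$ on $\cC$ centred at the $i$-th zero, and regard \eqref{eq:par} as two equations for $\zeta_i$ and $\chi$, where $\phi_0=(1,\chi)^T$. Their linearization at the complex solution is an invertible complex matrix, because the zero is simple. So they can be solved order by order in $\CC\langle\!\langle s_1,\dots,s_{16}\rangle\!\rangle$. The coordinates of the resulting point lie in the commutative ring $\CC[[\zeta_i]]$, so it is a parameter.

The linear term of the series $\zeta_i$ is the differential of the $i$-th zero. Series without constant terms and with independent linear terms generate a free algebra, as one sees from the terms of lowest order.
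\end{proof}

\begin{Prop}\label{prop:conv}
Let $P_*,P_1,\dots,P_6$ be generic complex points, placed as in Section~\ref{sec:central}. Let $f_{-1},g_0$ be generic complex numbers, or the generators of a free skew field. Then these data come from a generic solution of \eqref{eq:rec}.
\end{Prop}
\begin{proof}
Take $n=0$ and first let $\DD=\CC$. Up to gauge, a generic $B_0$ with a marked zero $P_*$ is a generic matrix whose second column vanishes at $P_*$.

The elements of $\Theta$ vanishing at $P_*$ form a space of dimension three. It contains the two planes spanned by the forms $G_0\xi$ and $F_{-1}\upsilon$ as $g_0,f_{-1}$ vary. These planes are different. In case (E) their second base points $-w_*-2t_0$ and $-w_*+2t_{-1}$ differ, and in case (Q) only the first plane vanishes on a whole side. A generic plane is spanned by its intersections with these two. Hence the second column can be normalized to $(G_0\xi,F_{-1}\upsilon)^T$ with generic $f_{-1},g_0$, and these are the variables of Lemma~\ref{lem:fg}.

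Now $\det B_0$ is linear in the first column, which ranges over a space of dimension eight. The second column has a single simple zero on $\cC$. So the kernel of this linear map consists of the multiples of that column by functions with at most one simple pole, that is, by constants. Thus $\det B_0$ ranges over the whole seven-dimensional space of sections of $\cL^2$ vanishing at $P_*$. Consequently $P_1,\dots,P_6$ can be prescribed independently of $f_{-1},g_0$, and the linear conditions
\[
\upsilon\,G_0^{-1}B_0^{11}=\xi\,F_{-1}^{-1}B_0^{21}\qquad\text{at }P_1,\dots,P_6
\]
on the first column have rank six.

Over a division ring the same conditions say that $P_1,\dots,P_6$ are parameters. Solving them by inversion of a $6\times6$ submatrix expresses $B_0$ as a non-commutative rational function of $f_{-1},g_0$. Every matrix inverted here, in the recurrence, or in Lemma~\ref{lem:fg} is invertible for generic commuting values. It is therefore invertible over the free skew field, by the universal property of that field \cite{Cohn}.
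\end{proof}

\end{document}
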